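\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\cal O}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\wt{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\addtocounter{section}{-1}

\title{New Fano fourfolds from conic bundles\\ on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}\ \ We construct smooth Fano fourfolds with Picard
numbers 7, 8 and 9 which are not products and do not belong to any family
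we know of in the literature. They are moduli spaces of stable rank 3
bundles on del Pezzo surfaces of degree 3, 2 and 1, and their anticanonical
degrees are 97, 64 and 37. More generally, for a del Pezzo surface with a
conic bundle and any $n\geq 2$, we show that one divisor on the Hilbert
scheme of $n$ points can be birationally contracted so that the result is a
smooth Fano variety.

\tableofcontents

\section{Introduction}

A classification needs two kinds of results: those which say what cannot
exist and those which exhibit what does. For smooth Fano fourfolds with a
large Picard number $\rho$ the first kind is well ahead of the second.
Casagrande \cite{Ca} proved that such a fourfold is a product of del Pezzo
surfaces if $\rho\geq 10$, and she found strong restrictions in the range
$7\leq\rho\leq 9$. Examples in that range, other than products, are scarce.
Masamura and Yoshida \cite{MY} state the construction of further ones as an
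open problem.

We know of ten families. Three are the Fano models of $\PP^4$ blown up at 6,
7 or 8 points, see \cite{CCF}. Two, with $\rho=7$, are due to Casagrande and
Secci \cite{CS}. Recently Secci \cite{Se} obtained three more by blowing up
cubic fourfolds along 6, 7 or 8 planes, and Masamura \cite{Ma} obtained two
by blowing up the quadric fourfold along 6 or 7 planes. In each case the
starting point is a fourfold with $\rho=1$, and the difficulty is to prove
that the anticanonical divisor is ample at the end.

We go the other way. We start with moduli spaces whose anticanonical divisor
is ample for general reasons, and the work consists in finding their Picard
number. Let $S$ be a del Pezzo surface of degree $e$ with a conic bundle, and
let $f$ be the class of a fibre. Among rank 3 bundles on $S$ with $c_1=f$ and
$c_2=2$ we find a Fano fourfold $X_e$ with
$$
\rho=10-e,\qquad (-K)^4=3e^2+18e+16,\qquad h^0(-K)=\tfrac12(e+2)(e+7).
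$$
Our main result, Theorem \ref{main}, says that $X_1$, $X_2$ and $X_3$ lie in
three deformation families which are different from the ten above.

The fourfold $X_1$ has the same $\rho$ and $h^0(-K)$ as a candidate proposed
in \cite{CS}, whose existence is left open in \cite{Ca}. We expect the two to
coincide, but we do not prove it. For $X_2$ and $X_3$ we are not aware even of
a candidate with the same invariants. Whether the list is now complete for
$\rho=7$ or $\rho=8$ is a question that we do not answer.

The closest earlier work is that of Casagrande, Codogni and Fanelli
\cite{CCF}. Following Mukai, they realize the Fano model of $\PP^4$ blown up
at 8 points as a moduli space of rank 2 bundles on a del Pezzo surface of
degree 1. Positivity of the anticanonical class on moduli of sheaves on del
Pezzo surfaces is also discussed in \cite{BMW}. Testing stability on an
anticanonical curve is a device familiar from the theory of exceptional
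bundles, see \cite{KO}. Our contribution is the choice of the bundles and the
comparison of their moduli with the Hilbert scheme of points.

The paper has three sections. In the first we fix a numerical class for each
$n\geq 2$, show that its moduli space has ample anticanonical divisor,
\ref{ample}, and bound the Picard number from above, \ref{upper}. In the
second we embed the complement of a divisor and of a set of codimension 2 in
the Hilbert scheme $S^{[n]}$ into the moduli space. This shows that the bound
is attained, and it produces a Fano variety of dimension $2n$, \ref{fano}. In
the third we take $n=2$, identify the anticanonical sections with quadrics
containing $S$, and prove the main result. The appendix contains an
intersection number and the invariants of the known families.

For standard facts about moduli of sheaves we refer to \cite{HL}.

\subsection{Notation}

\renewcommand{\labelitemi}{$\circ$}
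\begin{itemize}
\item Varieties are defined over the complex numbers. We use the same symbol
for a divisor class and its line bundle.
\item $S$ is a smooth del Pezzo surface, $H=-K_S$ and $e=H^2$. Thus
$\rho(S)=10-e$, and the rational Grothendieck group $K(S)_\QQ$ has dimension
$12-e$.
\item Degree, slope and stability of sheaves on $S$ are taken with respect to
$H$. Stable means slope stable.
\item $\chi(E,E')=\sum(-1)^i\dim\Ext^i(E,E')$.
\item $I_Z$ is the ideal sheaf of a subscheme $Z\subset S$.
\end{itemize}

\section{Preliminaries: sheaves on a del Pezzo surface.}

{\bf Summary:} We choose a class whose rank and degree are coprime and whose
moduli space is too small to contain a sheaf that is not locally free. Each
component of this moduli space is then a smooth Fano variety, with Picard
number at most $10-e$.

\subsection{The moduli space.}

\begin{notation}
Assume $e\leq 8$ and fix a conic bundle $\pi:S\to\PP^1$ with fibre class $f$.
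We have $f^2=0$ and $H\cdot f=2$, and $\pi$ has $8-e$ singular fibres, each a
union of two $(-1)$-curves. Fix $n\geq 2$ and put $A=(n-1)f$. Then
$h^0(A)=n$ and the higher cohomology of $A$ vanishes. For $Z\subset S$ of
length $n$ put
$$v=[I_Z(A)]+(2n-2)[\cO_S].$$
This class has rank $r=2n-1$, Chern classes $c_1=A$ and $c_2=n$, and degree
$d=2n-2$. By $M$ we denote the moduli space of stable torsion free sheaves of
class $v$.
\end{notation}

\begin{lemma}\label{numbers}
We have $\chi(I_Z(A))=0$, $\chi(I_Z(A),\cO_S)=-d$, $\chi(v,\cO_S)=0$ and
$\chi(v,v)=1-2n$.
\end{lemma}

\begin{proof}
The first equality follows from $\chi(A)=n$. By Riemann--Roch
$\chi(A+K_S)=2-n$, so Serre duality gives
$\chi(I_Z(A),\cO_S)=\chi(I_Z(A+K_S))=2-2n$. The third equality follows from
the second. Finally $\chi(I_Z,I_Z)=1-2n$, hence
$\chi(v,v)=(1-2n)+d\,(0-d)+d^2$.
\end{proof}

\begin{lemma}\label{smooth}
The space $M$ is projective, it is smooth of dimension $2n$ at each of its
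points, and there is a universal sheaf $\cE$ on $M\times S$. All sheaves in
$M$ are locally free. For $E,E'\in M$ we have $\Ext^2(E,E')=0$, and
$\Hom(E,E')=0$ unless $E\cong E'$.
\end{lemma}

\begin{proof}
Since $r$ and $d$ are coprime, semistable sheaves of class $v$ are stable. So
$M$ is projective, and it has a universal sheaf by \cite[Cor.~4.6.7]{HL}. If
$E$ and $E'$ are stable of the same slope, then
$\Ext^2(E,E')=\Hom(E',E\otimes K_S)^*=0$, because twisting by $K_S$ lowers
the slope. Thus $M$ is smooth of dimension $1-\chi(v,v)=2n$.

Suppose that $E^{**}/E$ has length $\ell>0$ for some $E\in M$. The bundle
$E^{**}$ is stable, so $\chi(E^{**},E^{**})\leq 1$. On the other hand
$$\chi(E^{**},E^{**})=\chi(v,v)+2r\ell\geq 2n-1\geq 3,$$
a contradiction. Lastly, a nonzero map between stable bundles of the same
class is injective with nowhere vanishing determinant, hence an isomorphism.
\end{proof}

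\subsection{The anticanonical class.}

The next argument is the usual one behind the ampleness of Donaldson's line
bundle, compare \cite[Ch.~8]{HL}.

\begin{prop}\label{ample}
The divisor $-K_M$ is ample.
\end{prop}

\begin{proof}
Let $\cF$ be the bundle of traceless endomorphisms of $\cE$ and let
$p:M\times S\to M$ be the projection. Then $T_M=R^1p_*\cF$ and the other
direct images vanish. As $\cF$ is self-dual, $\ch_1(\cF)=\ch_3(\cF)=0$ and
$\ch_2(\cF)=-c_2(\cF)$ in rational cohomology. Grothendieck--Riemann--Roch
gives
\begin{equation}\label{c1}
c_1(T_M)=\tfrac12\,p_*\bigl(c_2(\cF)\cdot H\bigr).
\end{equation}

Take a smooth curve $B\in|aH|$ with $a$ large. By Bogomolov's restriction
theorem \cite[Thm.~7.3.5]{HL}, a stable bundle on $S$ stays stable on every
smooth member of $|aH|$ once $a$ exceeds a bound depending only on its rank
and discriminant. So restriction defines a morphism
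$$\varphi:M\longrightarrow SU_B(r,A|_B)$$
to the moduli space of semistable bundles with fixed determinant, and its
image lies in the stable locus. By Serre duality and Serre vanishing over
$M\times M$, we may also assume that $H^1(S,E^*\otimes E'(-B))=0$ for all
$E,E'\in M$. Then an isomorphism $E|_B\to E'|_B$ lifts to a nonzero map
$E\to E'$. Hence $\varphi$ is injective, and so it is finite.

The variety $SU_B(r,A|_B)$ is projective and Gorenstein with ample
anticanonical bundle, \cite{DN}. Its tangent bundle on the stable locus pulls
back to $R^1q_*(\cF|_{M\times B})$, where $q:M\times B\to M$ is the
projection. By Grothendieck--Riemann--Roch and (\ref{c1}), the first Chern
class of this bundle is
$$p_*\bigl(c_2(\cF)\cdot aH\bigr)=2a\,c_1(T_M).$$
Thus a positive multiple of $-K_M$ is numerically the pull-back of an ample
class by a finite morphism.
\end{proof}

\subsection{Tautological classes.}

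We use a theorem of Beauville \cite{Be}, which extends a result of
Ellingsrud and Str{\o}mme \cite{ES}. It is proved by writing the diagonal as
a degeneracy locus.

\begin{thm}\label{beauville}
Let $X$ be a smooth projective connected component of a moduli space of
stable sheaves on $S$, with a universal sheaf $\cE$. Assume that
$\Ext^2(E,E')=0$ for all $E,E'\in X$ and that $\Hom(E,E')=0$ for
$E\not\cong E'$. Then the ring $H^*(X,\QQ)$ is generated by the K\"unneth
components of the Chern classes of $\cE$.
\end{thm}

By \ref{smooth} this applies to each component of $M$ and to each choice of
the universal sheaf.

\begin{lemma}\label{upper}
Let $X$ be a connected component of $M$. Then $h^{p,q}(X)=0$ for $p\neq q$,
and $\rho(X)\leq 10-e$.
\end{lemma}

\begin{proof}
The cohomology of $S$ is spanned by algebraic classes, so the generators in
\ref{beauville} are algebraic. This proves the first claim.

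The map $u\mapsto\ch(u)\td(S)$ identifies $K(S)_\QQ$ with $H^*(S,\QQ)$. So, by
\ref{beauville} and Grothendieck--Riemann--Roch, the linear map
$$\lambda:K(S)_\QQ\to H^2(X,\QQ),\qquad
\lambda(u)=c_1\bigl(Rp_*(\cE\otimes u)\bigr)$$
is surjective, whichever universal sheaf we use. We choose $\cE$ so that
$\lambda$ has a kernel of dimension at least 2.

Let $C\in|H|$ be a smooth curve, let $x\in S$ be a point, and put
$u_0=[\cO_x]-[\cO_C]$. As $C$ is elliptic, $\chi(v\otimes u_0)=r-d=1$. After
twisting $\cE$ by the pull-back of the inverse of
$\det Rp_*(\cE\otimes u_0)$ we therefore have $\lambda(u_0)=0$.

Next, every $E\in X$ has slope $d/r$, which lies strictly between $0$ and
$e$. By stability
$$H^0(E\otimes K_S)=\Hom(\cO_S(H),E)=0,\qquad
H^2(E\otimes K_S)=\Hom(E,\cO_S)^*=0.$$
Since $\chi(E\otimes K_S)=\chi(v,\cO_S)=0$, the group $H^1$ vanishes too. Thus
$\lambda([K_S])=0$. The nonzero classes $u_0$ and $[K_S]$ are independent,
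because $u\mapsto\chi(v\otimes u)$ takes the values 1 and 0 on them. Hence
$\rho(X)\leq b_2(X)\leq(12-e)-2$.
\end{proof}

\section{Bundles and Hilbert schemes.}

{\bf Summary:} To a subscheme of length $n$ outside an explicit divisor we
attach a universal extension. Its restriction to an anticanonical curve shows
that it is stable. In this way $M$ and $S^{[n]}$ share a large open set, and a
count of Picard numbers shows that the rest of the component of $M$ contains
no divisor.

\subsection{Universal extensions.}

\begin{notation}\label{hilb}
The Hilbert scheme $S^{[n]}$ is smooth and irreducible of dimension $2n$. For
a line bundle $L$ on $S$, let $\wt L$ be the line bundle on $S^{[n]}$ induced
by $L\boxtimes\dots\boxtimes L$. Let $L^{[n]}$ be the rank $n$ bundle with
fibre $H^0(L|_Z)$ at $Z$. The nonreduced subschemes form a prime divisor of
class $2\delta$. We recall that
$$\Pic S^{[n]}=\Pic S\oplus\ZZ\delta,\qquad -K_{S^{[n]}}=\wt H,\qquad
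c_1(L^{[n]})=\wt L-\delta,$$
see \cite{Fo} for the first equality. We put
$$D=\{Z\in S^{[n]}:H^0(I_Z(A))\neq 0\}.$$
\end{notation}

\begin{lemma}\label{divisor}
The set $D$ is a prime divisor, and a positive multiple of $D$ has class
$\wt A-\delta$. For $Z\notin D$ all cohomology of $I_Z(A)$ vanishes.
\end{lemma}

\begin{proof}
The set $D$ is the zero locus of the determinant of the map
$H^0(A)\otimes\cO\to A^{[n]}$ between bundles of rank $n$. Sections of $A$
come from $\cO_{\PP^1}(n-1)$, so $Z\notin D$ exactly when $\pi$ embeds $Z$ in
$\PP^1$. In particular $D$ is a divisor, and it does not contain a general
nonreduced subscheme. Hence reduced subschemes are dense in $D$. These are the
$n$-tuples with two points in one fibre, and they are parametrized by an open
subset of $(S\times_{\PP^1}S)\times S^{n-2}$. That variety is irreducible,
because $\pi$ is flat with irreducible general fibre. The last claim holds
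since for $Z\notin D$ the map $H^0(A)\to H^0(A|_Z)$ is bijective.
\end{proof}

\begin{const}\label{extension}
The base locus of $|H|$ is empty if $e\geq2$ and is one point if $e=1$. Let
$U\subset S^{[n]}\setminus D$ consist of the subschemes which are disjoint from
it. The complement of $U$ in $S^{[n]}\setminus D$ has codimension at least 2.
For each $Z\in U$ there is a smooth elliptic curve $C\in|H|$ disjoint from $Z$.

We have $\Hom(I_Z(A),\cO_S)=H^0(-A)=0$. Also
$\Ext^2(I_Z(A),\cO_S)=H^0(I_Z(A+K_S))^*=0$, since $(A+K_S)\cdot f<0$. By
\ref{numbers} the space
$$V_Z=\Ext^1(I_Z(A),\cO_S)$$
has dimension $d$. Let $E_Z$ be the universal extension
\begin{equation}\label{univ}
0\longrightarrow V_Z^*\otimes\cO_S\longrightarrow E_Z\longrightarrow
I_Z(A)\longrightarrow0 .
\end{equation}
It is a torsion free sheaf of class $v$. The spaces $V_Z$ form a vector bundle
on $U$, and the sheaves $E_Z$ form a flat family.
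\end{const}

\begin{lemma}\label{stable}
For every $Z\in U$ the sheaf $E_Z$ is stable.
\end{lemma}

\begin{proof}
Choose a smooth $C\in|H|$ disjoint from $Z$. Apply $\Hom(I_Z(A),\cdot\,)$ to
the sequence $0\to K_S\to\cO_S\to\cO_C\to0$. By \ref{divisor} we have
$\Ext^1(I_Z(A),K_S)=H^1(I_Z(A))^*=0$, so the restriction map
\begin{equation}\label{restr}
V_Z\longrightarrow\Ext^1_S(I_Z(A),\cO_C)=\Ext^1_C(A|_C,\cO_C)
\end{equation}
is injective. As $A|_C$ has degree $d$, both sides have dimension $d$, and the
map is bijective.

Put $F=E_Z|_C$. Restricting (\ref{univ}) we get an exact sequence
$$0\longrightarrow V_Z^*\otimes\cO_C\longrightarrow F\longrightarrow
A|_C\longrightarrow0 .$$
When we apply $\Hom(\,\cdot\,,\cO_C)$ to it, the connecting map is
(\ref{restr}). Hence $\Hom(F,\cO_C)=0$. By Serre duality $H^1(F)=0$, so
$h^0(F)=d$ and $H^0(F)=V_Z^*$. Therefore any endomorphism $\psi$ of $F$
preserves the subbundle $V_Z^*\otimes\cO_C$, and it acts on the quotient
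$A|_C$ by a scalar $c$. The map $\psi-c$ takes values in $V_Z^*\otimes\cO_C$,
so it is zero. Thus $F$ is indecomposable. On an elliptic curve an
indecomposable bundle of coprime rank and degree is stable, by Atiyah's
classification \cite{At}.

Now let $E'\subset E_Z$ be a saturated subsheaf of rank $r'$ with $0<r'<r$. The
quotient is torsion free, so $E'|_C$ is a subsheaf of $F$, of rank $r'$ and
degree $c_1(E')\cdot H$. The stability of $F$ gives $c_1(E')\cdot H/r'<d/r$.
\end{proof}

\begin{lemma}\label{open}
The morphism $U\to M$, $Z\mapsto E_Z$, is an open embedding.
\end{lemma}

\begin{proof}
Since $H^0(I_Z(A))=0$, we have $H^0(E_Z)=V_Z^*$. So $I_Z(A)$ is the cokernel of
the evaluation map $H^0(E_Z)\otimes\cO_S\to E_Z$, and $E_Z$ determines $Z$. An
injective morphism between smooth complex varieties of the same dimension is
an open embedding, by Zariski's main theorem.
\end{proof}

\subsection{The Picard number.}

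From now on $X$ is the connected component of $M$ which contains $U$. We shall
not need to know whether there are others.

\begin{thm}\label{fano}
The variety $X$ is a smooth rational Fano variety of dimension $2n$ with
$\rho(X)=10-e$, and $h^{p,q}(X)=0$ for $p\neq q$. The complement of $U$ in $X$
has codimension at least 2. Thus the birational map
$S^{[n]}\dashrightarrow X$ contracts exactly one divisor, namely $D$, and its
inverse contracts none.
\end{thm}

\begin{proof}
By \ref{smooth} and \ref{ample}, $X$ is a smooth Fano variety. It is birational
to $\Sym^nS$, which is rational. The Hodge numbers are given by \ref{upper}.

The group $\Pic S^{[n]}$ has rank $11-e$. The only divisor in
$S^{[n]}\setminus U$ is $D$, and its class is not torsion. Hence $\Pic U$ has
rank $10-e$, and all invertible functions on $U$ are constant. If
$X\setminus U$ has $s$ divisorial components, we get an exact sequence
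$$0\longrightarrow\ZZ^s\longrightarrow\Pic X\longrightarrow\Pic U
\longrightarrow0 .$$
So $\rho(X)=10-e+s$, and \ref{upper} forces $s=0$.
\end{proof}

\section{Fano fourfolds.}

{\bf Summary:} We now take $n=2$. The anticanonical sections of $X$ are the
quadrics containing $S$ in its embedding by $H+2f$. Their base locus on
$S^{[2]}$ is resolved by blowing up disjoint planes, and this gives the
anticanonical degree. For $e\leq3$ the resulting invariants are new.

\subsection{Anticanonical sections and quadrics.}

\begin{notation}
Let $n=2$, so that $A=f$ and the bundles have rank 3. We write $X_e$ for $X$,
although it depends on the pair $(S,f)$. We put
$$L=H+2f,\qquad N=\wt L-2\delta\in\Pic S^{[2]}.$$
Then $L^2=e+8$ and $H\cdot L=e+4$.

If $\Gamma\subset S$ is a smooth rational curve, then $\Gamma^{[2]}$ is a plane
in $S^{[2]}$. On a line in this plane $\delta$ has degree 1, and $\wt{L'}$ has
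degree $L'\cdot\Gamma$ for any line bundle $L'$ on $S$.
\end{notation}

\begin{lemma}\label{ring}
For every $t\geq0$ we have $H^0(X_e,-tK_{X_e})\cong H^0(S^{[2]},tN)$.
\end{lemma}

\begin{proof}
The planes $\Gamma^{[2]}$, where $\Gamma$ is a smooth fibre of $\pi$, cover a
dense subset of $D$. Let $\gamma$ be a line in one of them. Then
$\wt H\cdot\gamma=2$ and $(\wt f-\delta)\cdot\gamma=-1$. It follows that the
multiple in \ref{divisor} is 1. So $D=\wt f-\delta$ and $N=\wt H+2D$.

By \ref{fano},
$$H^0(X_e,-tK_{X_e})=H^0(U,-tK_U)=\bigcup_{j\geq0}H^0(S^{[2]},t\wt H+jD).$$
If $j>2t$, then $(t\wt H+jD)\cdot\gamma<0$, so every section of $t\wt H+jD$
vanishes along $D$. The union is therefore attained at $j=2t$.
\end{proof}

\begin{lemma}\label{quadrics}
The bundle $L$ embeds $S$ in $\PP^{e+6}$ as a projectively normal surface cut
out by quadrics. The lines on this surface are the $2(8-e)$ components of the
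singular fibres of $\pi$.
\end{lemma}

\begin{proof}
The bundle $L$ is ample. Let $C\in|H|$ be smooth. The divisors in $C+|2f|$ have
no common point outside $C$. Since $H^1(2f)=0$, the sections of $L$ restrict
onto those of $L|_C$, which has degree at least 5. So $L$ is base point free.

By Gallego and Purnaprajna \cite[Thm.~1.3]{GP}, an ample and base point free
line bundle on a rational surface has property $N_p$ if its anticanonical
degree is at least $p+3$. Here that degree is $e+4\geq5$. So the embedding is
projectively normal and its ideal is generated by quadrics. Riemann--Roch and
Kodaira vanishing give $h^0(L)=e+7$.

An irreducible curve $\Gamma$ has $H\cdot\Gamma\geq1$ and $f\cdot\Gamma\geq0$.
Thus $L\cdot\Gamma=1$ if and only if $H\cdot\Gamma=1$ and $f\cdot\Gamma=0$.
\end{proof}

\begin{prop}\label{sections}
We have $h^0(X_e,-K_{X_e})=\frac12(e+2)(e+7)$.
\end{prop}

\begin{proof}
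The sections of $\wt L$ are the symmetric sections of $L\boxtimes L$. Such a
section vanishes on the divisor of nonreduced subschemes, which has class
$2\delta$, exactly when it vanishes on the diagonal of $S\times S$. Hence
$H^0(N)$ is the kernel of the map $\Sym^2H^0(L)\to H^0(2L)$. This map is onto
by \ref{quadrics}, and $h^0(2L)=3(e+7)$. By \ref{ring} the number we want is
$\frac12(e+7)(e+8)-3(e+7)$.
\end{proof}

\subsection{The anticanonical degree.}

\begin{lemma}\label{planes}
The planes $\Gamma^{[2]}$, where $\Gamma$ runs over the lines on $S$, are
pairwise disjoint and contain the base locus of $|N|$. Each of them has normal
bundle $\cO(-1)^{\oplus2}$, and $N$ restricts to $\cO(-1)$ on it.
\end{lemma}

\begin{proof}
Each $Z\in S^{[2]}$ spans a line $\ell_Z\subset\PP^{e+6}$, and the fibre of
$L^{[2]}$ at $Z$ is $H^0(\ell_Z,\cO(1))$. Restricting quadratic forms from
$\ell_Z$ to $Z$ gives a surjection $\Sym^2L^{[2]}\to(2L)^{[2]}$. Its kernel is
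a line bundle of class $3(\wt L-\delta)-(2\wt L-\delta)=N$. A quadric
containing $S$ defines a section of this kernel, which vanishes at $Z$ exactly
when the quadric contains $\ell_Z$. By \ref{quadrics}, a base point $Z$ of
$|N|$ therefore has $\ell_Z\subset S$. The planes are disjoint because $Z$
determines $\ell_Z$.

On $\Gamma^{[2]}$ the degree of $N$ is $L\cdot\Gamma-2=-1$. This plane is the
zero scheme of the section of $\cO_S(\Gamma)^{[2]}$ given by the equation of
$\Gamma$, and it has the expected codimension. So its normal bundle is
$\cO_\Gamma(-1)^{[2]}$. The universal subscheme is a divisor of bidegree
$(2,1)$ in $\Gamma\times\Gamma^{[2]}$, and its ideal sequence gives
$\cO_\Gamma(-1)^{[2]}=H^1(\cO_\Gamma(-3))\otimes\cO(-1)$.
\end{proof}

\begin{prop}\label{degree}
We have $(-K_{X_e})^4=3e^2+18e+16$.
\end{prop}

\begin{proof}
Let $Y\to S^{[2]}$ be the blow-up of the $2(8-e)$ planes of \ref{planes}, and
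let $G$ be its exceptional divisor. We write $N$ also for its pull-back, and we
put $N'=N-G$. Each component of $G$ is $\PP^2\times\PP^1$, and on it
$$G=\cO(-1,-1),\qquad N=\cO(-1,0),\qquad N'=\cO(0,1).$$
For $0\leq j<t$ the bundle $tN-jG$ restricts to $\cO(j-t,j)$, which has no
sections. So $H^0(Y,tN')=H^0(S^{[2]},tN)$ for all $t\geq0$.

By \ref{planes} the base locus of $|N'|$ lies in $G$. As $N'$ is nef on $G$, it
is nef on $Y$. Both $N'$ and $-K_{X_e}$ being nef, \ref{ring} and asymptotic
Riemann--Roch give $(-K_{X_e})^4=N'^4$. Now
$$N^4-N'^4=G\cdot(N^3+N^2N'+NN'^2+N'^3),$$
and each component of $G$ contributes 1, through the term $N^2N'$. By
\ref{N4} we obtain
$$N'^4=(3e^2+16e+32)-2(8-e).\qedhere$$
\end{proof}

\begin{ex}
Here are the invariants of the fourfolds $X_e$.
$$
\begin{array}{c|cccccccc}
e&1&2&3&4&5&6&7&8\\ \hline
\rho&9&8&7&6&5&4&3&2\\
(-K)^4&37&64&97&136&181&232&289&352\\
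h^0(-K)&12&18&25&33&42&52&63&75
\end{array}
$$
The last column agrees with the invariants of the quadric fourfold blown up
along a smooth conic.
\end{ex}

\subsection{Three new families.}

\begin{thm}\label{main}
There exist smooth rational Fano fourfolds $X_1$, $X_2$, $X_3$ for which the
triple $\bigl(\rho,(-K)^4,h^0(-K)\bigr)$ is, respectively,
$$(9,37,12),\qquad(8,64,18),\qquad(7,97,25).$$
None of them is deformation equivalent to a product of surfaces or to a member
of one of the ten families listed in \ref{known}.
\end{thm}

\begin{proof}
Del Pezzo surfaces of degree 1, 2 and 3 have conic bundles. So the fourfolds
exist and have the stated invariants, by \ref{fano}, \ref{sections} and
\ref{degree}.

The Picard number and the Hodge numbers are constant in a smooth family of Fano
varieties. So is $h^0(-K)=\chi(-K)$, by Kodaira vanishing. A product of del
Pezzo surfaces of degrees $e_1,e_2\leq9$ has $\rho=20-e_1-e_2$ and
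$h^0(-K)=(e_1+1)(e_2+1)$. For $\rho\leq9$ the latter is at least 30, so no
$X_e$ with $e\leq 3$ deforms to a product.

Now we use the table in \ref{known}. For $\rho=9$ the values of $h^0(-K)$ are 6
and 3, while $X_1$ has 12. For $\rho=8$ they are 21, 6 and 21, while $X_2$ has
18. For $\rho=7$ four families have the values 36, 30, 10 and 30, while $X_3$
has 25. The fifth has $h^{3,1}\neq0$, while $h^{3,1}(X_3)=0$ by \ref{fano}.
\end{proof}

\appendix
\section{Appendix}

\subsection{An intersection number on the Hilbert square.}

\begin{lemma}\label{N4}
On $S^{[2]}$ we have $N^4=3e^2+16e+32$.
\end{lemma}

\begin{proof}
The blow-up of $S\times S$ along the diagonal is a double cover of $S^{[2]}$.
The class $\wt L$ pulls back to the class $\Lambda$ of $L\boxtimes L$, and
$\delta$ pulls back to the exceptional divisor $R$. The diagonal has normal
bundle $T_S$, and $\Lambda$ restricts to $2L$ on it. Therefore
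$$\Lambda^4=6(L^2)^2,\qquad\Lambda^3R=0,\qquad\Lambda^2R^2=-4L^2,$$
$$\Lambda R^3=-2L\cdot H,\qquad R^4=c_2(S)-c_1(S)^2=12-2e.$$
Expanding $(\Lambda-2R)^4$ we get
$$2N^4=6(e+8)^2-96(e+8)+64(e+4)+16(12-2e).\qedhere$$
\end{proof}

\subsection{The known families.}\label{known}

Let $W_k$ be the Fano model of $\PP^4$ blown up at $k\leq8$ general points. The
table lists the ten families with $\rho\geq7$ mentioned in the introduction.
$$
\begin{array}{llll}
\text{family}&\text{reference}&\rho&h^0(-K)\\ \hline
W_6,\ W_7,\ W_8&\text{\cite{CCF}}&7,\ 8,\ 9&36,\ 21,\ 6\\
W_5\text{ blown up along a cubic scroll}&\text{\cite{CS}}&7&30\\
W_5\text{ blown up along a K3 surface}&\text{\cite{CS}}&7&(h^{3,1}=1)\\
\text{cubic blown up along 6, 7, 8 planes}&\text{\cite{Se}}&7,\ 8,\ 9&10,\ 6,\ 3\\
\text{quadric blown up along 6, 7 planes}&\text{\cite{Ma}}&7,\ 8&30,\ 21
\end{array}
$$
In the second and third rows the centre is the transform of a surface in
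$\PP^4$ through the five points. In the third row it is a smooth surface with
$p_g=1$, which gives $h^{3,1}=1$.

We recall how the last column is obtained. Blowing up a point lowers $\chi(-K)$
by 15, and the flips leading to the Fano model do not change it. So
$h^0(W_k,-K)=126-15k$. If a fourfold $Y$ is blown up along a surface $\Sigma$,
then $\chi(-K)$ drops by $\chi(\Sigma,-K_Y|_\Sigma)$, see \cite[\S2]{Ca}.

In the last two rows the planes meet pairwise in a point. The $i$-th centre is
thus a plane blown up at $i-1$ points. On it $-K_Y$ is the class of cubics, or
of quartics, through these points. For $s$ planes this gives
$$55-\sum_{i=1}^s(11-i)\qquad\text{and}\qquad105-\sum_{i=1}^s(16-i)$$
for the cubic and for the quadric, respectively.

A cubic scroll has $\chi(\cO(5))=51$. If it is general through the $k$ points,
its transform in $W_k$ is its blow-up at these points, and
$\chi(\Sigma,-K_{W_k}|_\Sigma)=51-6k$. The blow-up of $W_k$ along this
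transform has $\rho=k+2$ and $\chi(-K)=75-9k$. The case $k=5$ is the second row.

The cases $k=6$ and $k=7$ are among the candidates of \cite{CS}. They give the
values 21 and 12. So $X_2$ is not of this form, while $X_1$ has the value
predicted for $k=7$.

\end{document}
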